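\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title[Relative Property T and invariant means]{A short proof of the characterization of relative Property~T by invariant means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=H\ltimes A$ be a $\sigma$-compact locally compact group, with $A$ abelian. Cornulier and Tessera characterized Property~T for the pair $(G,A)$ in terms of almost invariant measures, and of countably approximable invariant means, on the dual of $A$. We give a short proof of their theorem. It also shows that countable approximability can be dropped, which answers a question of theirs.
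\end{abstract}

\maketitle

\section{Introduction}

A pair $(G,A)$, consisting of a locally compact group and a subgroup, has \emph{Property~T} if $A$ fixes a non-zero vector in each continuous unitary representation of $G$ that almost has invariant vectors. Our general reference is \cite{BHV}.

When $G=H\ltimes A$ with $A$ abelian, the spectral theorem relates this property to the action of $H$ on the Pontryagin dual $\hat A$. This approach goes back to Kazhdan \cite{Kaz}. Burger \cite[Prop.~7]{Bur} obtained a sufficient condition for Property~T in terms of almost invariant measures on $\hat A$, and Shalom \cite[Theorem~5.5]{Sha} gave one in terms of invariant means. Cornulier and Tessera then found necessary and sufficient conditions of both kinds.

Put $X=\hat A-\{1\}$. A mean $m$ on the Borel subsets of $X$ is \emph{concentrated at $1$} if $m(V-\{1\})=1$ for all Borel neighbourhoods $V$ of $1$ in $\hat A$. It is \emph{countably approximable} if it lies in the weak-star closure, in $\LL^\infty(X)^*$, of countably many Borel probability measures.

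\begin{thm}[{Cornulier--Tessera \cite[Theorem~1]{CT}}]\label{intro}
For a $\sigma$-compact locally compact group $G=H\ltimes A$ with $A$ abelian, the following are equivalent.
\begin{itemize}
\item[($\neg$T)] Property~T fails for $(G,A)$.
\item[(M)] Some countably approximable $H$-invariant mean on $X$ is concentrated at~$1$.
\item[(P)] Some net $(\mu_i)$ of Borel probability measures on $\hat A$ satisfies
\begin{itemize}
\item[(P1)] $\mu_i(V)\to1$ for all Borel neighbourhoods $V$ of $1$;
\item[(P2)] $\mu_i(\{1\})=0$ for all $i$;
\item[(P3)] $\sup_{h\in K}\|h\mu_i-\mu_i\|\to0$ for all compact $K\subset H$.
\end{itemize}
\end{itemize}
\end{thm}

For countable groups, the equivalence of ($\neg$T) and (P) was proved independently by Ioana \cite[Theorem~6.1]{Ioa}. A recent application to uniformly bounded representations can be found in \cite{DV}.

The difficult part is to get from (M) to ($\neg$T). In \cite{CT} this takes three intermediate conditions and four lemmas. The mean is restricted to $H$-uniformly continuous functions and made invariant under convolution. Day's convexity argument \cite{Day} is then applied in the $L^1$-space of a dominating measure, which countable approximability is there to provide. Finally the resulting measures are regularized.

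We ignore the topology of $H$ until the last step, and we separate convex sets in $\CC(K)$, for $K\subset X$ compact, instead of in an $L^1$-space. This gives measures that are almost invariant under finite subsets of $H$, and a single convolution finishes the job. Uniformly continuous functions, convolution-invariant means and the dominating measure all disappear. So does the need for countable approximability: we show that it can be deleted from (M). This was left open in \cite[Remark~9]{CT}, and we know of no earlier answer. One consequence is that Property~T can always be certified by finitely many Borel functions.

\begin{cor}\label{cert}
With $G$ as in Theorem~\ref{intro}, the pair $(G,A)$ has Property~T if and only if there are a neighbourhood $V$ of $1$ in $\hat A$, a finite subset $S\subset H$ and bounded Borel functions $\Phi_s:X\to\mathbf R$ such that
\[\sum_{s\in S}\bigl(\Phi_s(s\chi)-\Phi_s(\chi)\bigr)\ge1\qquad\text{for all }\chi\in V-\{1\}.\]
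\end{cor}

Several ingredients are borrowed. The passage from ($\neg$T) to (P) and (M), and the representation built in the last step, are as in \cite{CT}, with shorter verifications. Lemma~\ref{alt} combines a separation argument in the manner of Day with gluing along an exhaustion, a device familiar from the theory of amenable actions; compare \cite[Prop.~2.5]{Dep} and \cite[Appendix~A]{FKSV}. Lemma~\ref{smooth} is a form of the classical smoothing argument behind Reiter's property; see \cite{Nam} and \cite[Appendix~G]{BHV}.

In Section~\ref{forms} we fix notation and state Theorem~\ref{main}, which contains Theorem~\ref{intro}. The proofs occupy Section~\ref{proofs}.

\section{Equivalent forms of the criterion}\label{forms}

Locally compact spaces are Hausdorff. We write $\LL^\infty(X)$ for the space of bounded Borel functions on $X$, and regard means as positive unital functionals on it. The norm of a measure is its total variation, and $(h\nu)(B)=\nu(h^{-1}B)$. Probability measures on $X$ are identified with those on $\hat A$ that satisfy (P2).

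The group $H$ acts continuously on $\hat A$, and on $X$, by $(h\chi)(a)=\chi(h^{-1}ah)$. For finite Radon measures $\rho$ on $H$ and $\nu$ on $X$, the convolution $\rho*\nu$ is the image of the Radon product $\rho\otimes\nu$ under the action map $H\times X\to X$. Convolution is bilinear and associative, and
\[\delta_h*\nu=h\nu,\qquad\|\rho*\nu\|\le\|\rho\|\,\|\nu\|.\]
Elements of $L^1(H)$ are viewed as measures by means of a left Haar measure $dh$. For $u\in L^1(H)$, the maps $h\mapsto\delta_h*u$ and $h\mapsto u*\delta_h$ are norm continuous.

We use two standard facts about $A$. First, for a continuous unitary representation $\pi$ of $A$, there is a unique regular projection-valued measure $E$ on $\hat A$ with $\pi(a)=\int\chi(a)\,dE(\chi)$ for all $a$ \cite[Appendix~D]{BHV}. Second, the Fourier transforms $\hat u(\chi)=\int u(a)\chi(a)\,da$, for $u\in\CC_c(A)$, are dense in $\CC_0(\hat A)$ \cite[1.2.4]{Rud}.

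\begin{thm}\label{main}
With $G$ as in Theorem~\ref{intro}, Conditions \textup{($\neg$T)}, \textup{(M)} and \textup{(P)} are equivalent to one another and to each of the following.
\begin{itemize}
\item[(M$'$)] Some $H$-invariant mean on $X$ is concentrated at $1$.
\item[(PF)] Some net $(\nu_i)$ of Radon probability measures on $X$ satisfies \textup{(P1)}, and $\|h\nu_i-\nu_i\|\to0$ for each $h\in H$.
\end{itemize}
In \textup{(P)} one may take a sequence of Radon measures.
\end{thm}

\begin{rem}
The auxiliary conditions of \cite[Theorem~7]{CT} play no role below, but they are easily recovered. Let $p$ range over the continuous compactly supported probability densities on $H$.

Condition (PQ) is (P) with quasi-invariant measures. The last step of our proof produces these from any net or sequence as in (PF). Condition (PC) replaces (P3) by $\|p*\mu_i-\mu_i\|\to0$, which follows from (P3) by integration. Condition (MC) asks for a mean concentrated at $1$, with $p*m=m$ for all $p$, that vanishes on the null sets of some $\sigma$-finite measure. A cluster point of a sequence $(\mu_n)$ as in (P) will do, with the measure $\sum2^{-n}\mu_n$. Conversely, (PC) and (MC) both yield a mean concentrated at $1$ with $p*m=m$ for all $p$. Then $hm=(\delta_h*p)*m=m$, so (M$'$) holds.

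As in \cite{CT}, the proof of ($\neg$T)$\Rightarrow$(P) also applies to a closed abelian normal subgroup $A$ that is not split, with $H=G/A$.
\end{rem}

\section{Proofs of the results}\label{proofs}

We begin with two lemmas, in which $X$ may be any locally compact space with a continuous action of a locally compact group $H$. Given a finite subset $S\subset H$ and a family $\phi=(\phi_s)_{s\in S}$ of real functions on $X$, put
\[D\phi(x)=\sum_{s\in S}\bigl(\phi_s(sx)-\phi_s(x)\bigr).\]

\begin{lem}\label{alt}
Let $Y\subset X$ be closed and $\sigma$-compact, let $S\subset H$ be finite, and let $\eps>0$. At least one of the following holds.
\begin{itemize}
\item[(a)] There is a Radon probability measure $\nu$ on $X$ with $\nu(Y)=1$ and $\sum_{s\in S}\|s\nu-\nu\|\le\eps$.
\item[(b)] There is a family $\Phi=(\Phi_s)_{s\in S}$ of bounded Borel functions with $D\Phi\ge1$ on~$Y$.
\end{itemize}
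\end{lem}

\begin{proof}
Assume that (a) fails. Let $\BB$ be the convex set of families $(\phi_s)_{s\in S}$ of continuous functions $X\to[-1,1]$. For a Radon probability measure $\nu$ we have
\[\sum_{s\in S}\|s\nu-\nu\|=\sup_{\phi\in\BB}\nu(D\phi).\]

For each compact $K\subset Y$, some $\phi\in\BB$ satisfies $D\phi>\eps$ on $K$. Otherwise the Hahn--Banach theorem gives a non-zero functional $\nu$ on $\CC(K,\mathbf R)$ with $\nu(D\phi)\le\nu(u)$ for all $\phi\in\BB$ and all $u$ in the open convex set $\{u:\min u>\eps\}$. Being bounded below on this set, $\nu$ is positive, so we can scale it to a probability measure. Letting $u$ decrease to $\eps$ gives (a), a contradiction.

Choose compact subsets $K_0\subset K_1\subset\cdots$ of $X$ whose union $Z$ contains $Y$, with $SK_n\cup S^{-1}K_n\subset K_{n+1}$. Choose $\phi^n\in\BB$ with $D\phi^n>\eps$ on $K_n\cap Y$. For $x\in Z$, let $\ell(x)$ be the least $n$ with $x\in K_n$. Then $\ell$ is Borel, and $|\ell(sx)-\ell(x)|\le1$ for $s\in S$. Fix an integer $N$ with $N\eps\ge2|S|+1$, and set
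\[\Phi_s(x)=\sum_{n=\ell(x)}^{\ell(x)+N-1}\phi^n_s(x)\quad(x\in Z),\qquad\Phi_s(x)=0\quad(x\notin Z).\]
These functions are bounded and Borel. Let $x\in Y$. The ranges of summation at $x$ and at $sx$ differ in at most two indices, and $x\in K_n\cap Y$ for all $n\ge\ell(x)$. Hence
\[D\Phi(x)\ge\sum_{n=\ell(x)}^{\ell(x)+N-1}D\phi^n(x)-2|S|\ge N\eps-2|S|\ge1.\qedhere\]
\end{proof}

\begin{lem}\label{smooth}
Let $(\nu_i)$ be a net of Radon probability measures on $X$ such that $\|h\nu_i-\nu_i\|\to0$ for each $h\in H$. Then $\|u*\nu_i\|\to0$, uniformly for $u$ in any compact subset of $\{u\in L^1(H):\int u=0\}$.
\end{lem}

\begin{proof}
Let $J=\{u\in L^1(H):\|u*\nu_i\|\to0\}$. The operators $u\mapsto u*\nu_i$ are contractions, so $J$ is a closed subspace and the convergence is uniform on its compact subsets. For $v\in L^1(H)$ and $h\in H$, we have $v*\delta_h-v\in J$, because $(v*\delta_h-v)*\nu_i=v*(h\nu_i-\nu_i)$. If $\int u=0$, then $J$ therefore contains the Bochner integral
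\[\int u(h)\,(v*\delta_h-v)\,dh=v*u.\]
Letting $v$ run through an approximate identity, we get $u\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We follow the cycle
\[(\neg\mathrm T)\Rightarrow(\mathrm P)\Rightarrow(\mathrm M')\Rightarrow(\mathrm{PF})\Rightarrow(\neg\mathrm T),\]
and obtain (M) along the way.

\medskip\noindent$\bullet$ ($\neg$T)$\Rightarrow$(P), with a sequence.
As $G$ is $\sigma$-compact, there are a representation $\pi$ without non-zero $A$-invariant vectors and unit vectors $\xi_n$ such that $\|\pi(g)\xi_n-\xi_n\|\to0$ uniformly on compact sets. Let $E$ be the projection-valued measure of $\pi|_A$, and put $\mu_n=\langle E(\cdot)\xi_n,\xi_n\rangle$. For $u\in\CC_c(A)$,
\[\mu_n(\hat u)=\int u(a)\langle\pi(a)\xi_n,\xi_n\rangle\,da\longrightarrow\hat u(1).\]
By density $\mu_n\to\delta_1$ on $\CC_0(\hat A)$, which gives (P1). The range of $E(\{1\})$ is fixed by $A$, which gives (P2). By uniqueness of $E$ we have $\pi(h)E(B)\pi(h)^{-1}=E(hB)$, so $h\mu_n$ is the spectral measure of $\pi(h)\xi_n$. Since $\int\phi\,dE$ is a contraction when $|\phi|\le1$, we get $\|h\mu_n-\mu_n\|\le2\|\pi(h)\xi_n-\xi_n\|$, whence (P3).

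\medskip\noindent$\bullet$ (P)$\Rightarrow$(M$'$), and ($\neg$T)$\Rightarrow$(M)$\Rightarrow$(M$'$).
A weak-star cluster point in $\LL^\infty(X)^*$ of a net as in (P) is an $H$-invariant mean concentrated at $1$. For the sequence just constructed, this mean is countably approximable by definition. That (M) implies (M$'$) is trivial.

\medskip\noindent$\bullet$ (M$'$)$\Rightarrow$(PF).
If $Q_1\subset Q_2\subset\cdots$ are compact sets covering $A$, the open sets $\{\chi:\sup_{Q_n}|\chi-1|<1/n\}$ intersect in $\{1\}$. So, for each compact neighbourhood $V$ of $1$, the closed subset $Y=V-\{1\}$ of $X$ is $\sigma$-compact. Apply Lemma~\ref{alt} to it. Alternative (b) is impossible, since a mean $m$ as in (M$'$) has $m(Y)=1$ and $m(D\Phi)=0$. So (a) holds for every triple $i=(V,S,\eps)$, and the resulting measures $\nu_i$ form the required net.

\medskip\noindent$\bullet$ (PF)$\Rightarrow$($\neg$T).
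Since $H$ is $\sigma$-compact, it carries an everywhere positive probability density $f$. Put $\mu_i=f*\nu_i$. This Radon probability measure on $X$ is quasi-invariant, because $h\mu_i=(\delta_h*f)*\nu_i$ and $\delta_h*f$ is equivalent to $f$. Given a Borel neighbourhood $V$ of $1$ and a compact $K\subset H$, some open neighbourhood $W$ of $1$ satisfies $KW\subset V$, and then $\mu_i(V)\ge\nu_i(W)\int_Kf$. So $(\mu_i)$ satisfies (P1). It satisfies (P3) by Lemma~\ref{smooth}, as
\begin{equation}\label{diff}
h\mu_i-\mu_i=(\delta_h*f-f)*\nu_i.
\end{equation}

The formulas
\[\pi_i(a)\xi(\chi)=\chi(a)\xi(\chi),\qquad
\pi_i(h)\xi(\chi)=\Bigl(\frac{d(h\mu_i)}{d\mu_i}(\chi)\Bigr)^{1/2}\xi(h^{-1}\chi)\]
define unitary actions of $A$ and $H$ on $L^2(X,\mu_i)$. They satisfy $\pi_i(h)\pi_i(a)\pi_i(h)^{-1}=\pi_i(hah^{-1})$, so they combine to an action of $G$. An $A$-invariant vector vanishes almost everywhere on each open set $\{\chi:\chi(a)\ne1\}$. These sets cover $X$ and $\mu_i$ is Radon, so the vector is zero.

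Let $\one$ be the constant unit vector. Since $(\sqrt t-1)^2\le|t-1|$ for $t\ge0$, we have
\begin{equation}\label{disp}
\|\pi_i(ah)\one-\one\|\le\Bigl(\int|\chi(a)-1|^2\,d\mu_i(\chi)\Bigr)^{1/2}+\|h\mu_i-\mu_i\|^{1/2}.
\end{equation}
For fixed $i$, the right side tends to $0$ as $ah$ tends to the identity, by continuity of the Fourier--Stieltjes transform of $\mu_i$ and by \eqref{diff}. Hence the subrepresentation $\sigma_i$ generated by $\one$ is continuous. Along the net, the right side of \eqref{disp} tends to $0$ uniformly on compact subsets of $G$, by (P1) and (P3). Thus $\bigoplus_i\sigma_i$ almost has invariant vectors, and has no non-zero $A$-invariant vector.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cert}]
If such functions exist, then (M$'$) fails, so $(G,A)$ has Property~T. If they do not, alternative (b) never occurs in the proof of (M$'$)$\Rightarrow$(PF). That was the only use made of the mean, so (PF) holds and Property~T fails.
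\end{proof}

\end{document}
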